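# The Advice Complexity of the $k$-Server Problem Below One Bit per Request

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $k$-server problem when the algorithm receives, on average, only $\beta<1$ bits of advice per request. We show that a deterministic algorithm can be strictly $O(\log^3(1/\beta))$-competitive, for every $k$ and in every metric space. We also show that a ratio of $\Omega(\log^2(1/\beta))$ is unavoidable in general. Hence, the number of advice bits per request needed for a competitive ratio of $c$ is $2^{-c^{\Theta(1)}}$.

The upper bound is obtained by a reduction. The advice is used to split the input, online, into instances with $\mathrm{poly}(1/\beta)$ servers each, and to move servers between these instances. Each instance is then served by a known randomized algorithm. The reduction loses a factor of $O(\log(1/\beta))$.

For general metric spaces, Böckenhauer et al. (ICALP 2011) and Renault and Rosén (TOCS 2015) obtained a ratio of $O(\log k)$ with a constant number of bits per request.

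## 1 Introduction

An online algorithm must act on each request before it sees the next one. Competitive analysis measures what this costs in comparison with an optimal offline algorithm, $\mathrm{OPT}$. Advice complexity asks, in addition, how many bits of information about the future are needed to reach a competitive ratio of $c$. Boyar, Favrholdt, Kudahl and Mikkelsen [6] answered this for a whole class of problems, the AOC-complete problems. On inputs of length $n$, these need $\Theta(n/c)$ bits, up to an additive $O(\log n)$.

The $k$-server problem was among the first problems studied with advice [14], but its tradeoff has remained undetermined. Without advice, the competitive ratio grows with $k$, even for randomized algorithms. This leads to the following question: *If an algorithm receives one bit of advice for every $m$ requests, how fast must its competitive ratio grow with $m$?* We show that the growth is polylogarithmic, uniformly in $k$ and in the metric space.

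### 1.1 Advice Complexity

We use the tape model [5, 16], which places no limit on computation.

**Definition 1.** An *online algorithm with advice*, $\mathrm{ALG}$, is a deterministic online algorithm that may read from a binary tape, written by an oracle that knows the whole input. Its *advice complexity*, $b(n)$, is the maximum number of bits read on an input with at most $n$ requests. It has *rate* $\beta$ if $b(n)\le\beta n+o(n)$.

The algorithm is *$c$-competitive* if there is a constant $\alpha$ such that $\mathrm{ALG}\le c\cdot\mathrm{OPT}+\alpha$ on every input. It is *strictly* $c$-competitive if one can take $\alpha=0$.

For randomized algorithms, the input is fixed in advance and the expected cost is used.

### 1.2 The $k$-Server Problem

There are $k$ servers at given starting points in a metric space. Each request is a point to which some server must move, and the cost is the total distance moved [19].

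An algorithm is *lazy* if it moves only when the request is unoccupied, and then moves a single server to it. Any algorithm can be made lazy, online and at no extra cost [19]. We therefore allow our algorithms to move several servers, both before and after serving a request.

### 1.3 Preliminaries

Logarithms are binary, except for $\ln$.

**Remark 1.** An integer $x\ge0$ has a self-delimiting encoding with $O(\log(2+x))$ bits. By concavity, at most $E$ such integers with sum at most $X$ can be encoded with $O(E\log(2+X/E))$ bits.

Let $\rho(K,\Delta)\ge 1$ be any number such that every finite metric space with integer distances at most $\Delta$ has a $\rho(K,\Delta)$-competitive randomized $K$-server algorithm. We use three known results.

**Theorem A.** For $K\ge2$, one can take $\rho(K,\Delta)=O(\log^2K)$ (OpenAI [21, Theorem 1.1]). One can also take $\rho(K,\Delta)=O(\log^3K\log(1+\Delta))$ (Bubeck, Cohen, Lee, Lee and Mądry [8, Theorem 1.2]).

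**Theorem B** (Bubeck, Coester and Rabani [9, Section 4]). For every sufficiently large $N_0$, there is a connected unweighted graph on $N\le N_0$ vertices such that, in its shortest-path metric, every randomized $(N-1)$-server algorithm has competitive ratio $\Omega(\log^2N_0)$.

**Theorem C** (Blum and Burch [3]). Given $m$ deterministic algorithms for a metrical task system of diameter $\Delta$, there is a randomized algorithm whose expected cost on each input is $O(C+\Delta\log(2m))$, where $C$ is the least of their costs on that input.

### 1.4 Our contribution

In Section 4, we show that, for every $0<\beta\le1/2$, every $k$ and every metric space, there is a strictly $O(\log^3(1/\beta))$-competitive algorithm reading
$$\beta n+O\big(\beta^{-2}k\log(2k)\big)$$
bits of advice. All hidden constants are absolute. In Section 5, we show that algorithms of rate $\beta$ cannot, in general, be better than $\Omega(\log^2(1/\beta))$-competitive.

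The upper bound is proved as follows. The requests are divided into *cells*, each containing $\mathrm{poly}(1/\beta)$ nearby requests (Section 3). Each cell holds a varying number of servers and runs an algorithm from Theorem A.

Servers of $\mathrm{OPT}$ move between cells far too often for the advice to report each move. We therefore arrange that a cell of small radius always has access to many servers. Its number of servers can then be changed rarely, in large batches. The batches are routed using auction prices, which turn out to have short descriptions (Section 2).

#### 1.4.1 Discussion of results

For an AOC-complete problem, doubling the competitive ratio only halves the advice. For the $k$-server problem, a ratio of $c$ needs just $2^{-\Omega(c^{1/3})}$ bits per request, however large $k$ is.

The two bounds differ by a factor of $\log(1/\beta)$, and we do not close this gap. The exponent 3 uses the recent preprint [21]. With [8] in its place, the same proof gives $O(\log^5(1/\beta))$, so the polylogarithmic bound does not depend on that preprint. We make no claim about running time.

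#### 1.4.2 Comparison with previous results

With $b$ bits per request, Emek et al. [14] obtained a ratio of $k^{O(1/b)}$. Böckenhauer et al. [4] improved this to $O((\log k)/b)$, and Renault and Rosén [22] obtained $\lceil\lceil\log k\rceil/(b-2)\rceil$ for $3\le b\le\log k$. Better bounds are known for the plane, trees and sparse graphs [4, 15, 22]. The bounds for general metric spaces grow with $k$ and need more than one bit per request.

At the other extreme, Mikkelsen [20] showed that, in a fixed finite metric space, $o(n)$ bits of advice are exactly as powerful as randomization. By Theorems A and B, the worst-case ratio at rate zero in finite spaces is thus $\Theta(\log^2k)$. Our results concern the range between these extremes. The lower bound is a quantitative form of Mikkelsen's conversion of advice into randomization.

### 1.5 Related work

See [7] for a survey of advice complexity. A proof that the deterministic ratio without advice is exactly $k$ was recently given in [11].

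Several of our tools are adapted from earlier work. The offline problem was formulated as a flow problem in [10]. The auction in Section 2 is of the type introduced in [2, 12], and Dürr, Konrad and Renault [13] used advice to replay an offline matching computation greedily. Balls with exponential radii are due to Bartal [1] and were used online in [17]. Partitions whose centers are periodically discarded appear in [8], and dense balls receive special treatment in [18, 21]. Replacing random bits by advice follows [4].

## 2 Two Auxiliary Problems

The first problem will be used inside cells, and the second between cells.

### 2.1 Set Requests

Consider $K$ servers in a metric space with integer distances at most $\Delta$. A *set request* is a set of at most $K$ points that must be occupied simultaneously. The *expansion* of a sequence of set requests replaces each set by a block of $K\Delta$ rounds, each round listing the points of the set.

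**Lemma 1.** Any online algorithm for ordinary requests yields an online algorithm for set requests, paying at most three times what the former pays on the expansion.

*Proof.* Make the given algorithm lazy. If it occupies the set at the end of a block, copy its configuration. Otherwise, it moved in every round of the block and paid at least $K\Delta$. In this case, use any configuration that occupies the set. The detour costs at most $2K\Delta$. ∎

The next lemma removes the additive constant and the need to know the metric space in advance. It is proved in Appendix A.

**Lemma 2.** Fix $K$, $T$ and $\Delta$. Suppose that at most $T$ points are revealed online, with integer distances between $1$ and $\Delta$, and that the servers start at the first $K$ of them. Suppose that at most $T$ sets of revealed points are requested. There is a randomized algorithm that keeps its servers on revealed points and has expected cost at most $6\rho(K,2\Delta)\cdot\mathrm{OPT}$.

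### 2.2 Online Transportation

**Definition 2.** The input is a sequence of *events*, each with a positive integer size and a location in a metric space with integer distances. A *supply* of size $a$ makes $a$ units available. A *demand* of size $a$ must immediately be given $a$ available units, and each unit costs the distance it travels. A *plan* is an offline solution.

**Lemma 3.** There is an online algorithm with the following property. If there are at most $E$ events, each of size at most $K$, the total demand is $D$, and there is a plan of cost $C$, then the algorithm pays at most $C+D$ and reads
$$O\big(E\log(2K)+E\log(2+(C+D)/E)\big)$$
bits of advice.

*Proof.* Split all events into units, ordered by arrival. A supply unit $i$ is *allowed* for a demand unit $j$ if it precedes $j$.

The oracle runs an auction with nonnegative integer prices. Each supply unit is held by its best bidder so far. A higher price is better, and at equal prices the earlier demand unit is better. Let $q_i(j)$ be the least price with which $j$ would beat the current bid on $i$, or $0$ if there is no bid. This number never decreases. As long as some $j$ holds nothing, it bids $q_i(j)$ on an allowed $i$ minimizing $d(i,j)+q_i(j)$, with ties going to the earliest $i$.

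Suppose the auction does not end. Let $S$ be the supply units receiving infinitely many bids, and let $S'$ be the demand units bidding infinitely often. Prices in $S$ tend to infinity, so every unit allowed for a member of $S'$ lies in $S$. Eventually, all of $S$ is held by members of $S'$ while another member is bidding. Hence $|S'|>|S|$, contradicting the existence of a plan.

Let $\pi(j)$ be the unit finally held by $j$, and let $p_i$ be the final price of $i$, with $p_i=0$ if $i$ has no holder. At the end, $q_i(j)\le p_i+1$, and $q_i(j)=p_i$ unless $i$ is held by $j$ or an earlier unit. By the bidding rule and the monotonicity of $q_i(j)$:

1. For every $i$ allowed for $j$, we have $d(\pi(j),j)+p_{\pi(j)}\le d(i,j)+p_i+1$.
2. Among the allowed units not given to earlier demand units, $\pi(j)$ minimizes $d(i,j)+p_i$, with ties going to the earliest.

Sum the first property over all $j$, taking $i$ from the given plan. Since $\pi$ uses every unit of positive price, $\pi$ costs at most $C+D$.

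By the first property and the triangle inequality,
$$p_i\le p_{i'}+d(i,i')+1 \tag{1}$$
whenever $i$ has no holder or $i'$ is allowed for its holder. In particular, prices within one supply event differ by at most one.

We now describe the advice. For an event $e$, let $m_e$ be the greatest distance that $\pi$ moves a unit from or to $e$, or $0$ if there is none. Let $Q_e$ be the least power of two that is at least $2m_e+2$.

- For a supply $e$, the oracle writes $Q_e$, the least price of its units modulo $Q_e$, and the number of units with that price.
- For a demand $f$ with first unit $j$, let $u_f=d(\pi(j),j)+p_{\pi(j)}$. The oracle writes $Q_f$ and $u_f\bmod Q_f$.

Since $\sum_e m_e\le2(C+D)$, Remark 1 gives the stated number of bits.

Suppose the algorithm has followed $\pi$ until the demand $f$, and let $i$ be an available unit from a supply $e$. The second property, and (1) with $i'=\pi(j)$, give
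$$0\le d(e,f)+p_i-u_f\le2d(e,f)+1 .$$
If $\min\{Q_e,Q_f\}\ge2d(e,f)+2$, the algorithm can therefore compute the middle expression from its residue. This condition holds for every supply from which $\pi$ serves $f$. Among the supplies satisfying it, the algorithm takes the available units of least value, with ties going to the earliest supply. By the second property, this agrees with $\pi$, up to exchanging units with the same event and price. ∎

## 3 Dividing the Input into Cells

Fix a power of two $R\ge64$ and an integer $n\ge kR$. The *scales* are $2,4,\ldots,R$, and there are $J=\log R$ of them.

**Definition 3.** A *normalized input* consists of $k$ starting points and at most $n$ requests. All of these are distinct points of a metric $d$ with integer distances at most $n^2$, and there must be a solution of cost at most $2n$. The algorithm knows $n$ and learns the distances as the points arrive.

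In this section, we fix a normalized input and a lazy solution of cost at most $2n$. Its servers are called the *reference servers*. We identify each request with its arrival time $t$. Positions at time $t$ are taken after the reference solution has served $t$.

A *link* is a pair $(s,t)$ of consecutive requests of one reference server. The total length of the links is at most $2n$.

The constructions below are carried out by the oracle. Section 4 explains how the algorithm follows them.

### 3.1 Flags

Flags mark places with many reference servers. For each scale $r$, let $M_r=R^4/r$. At time $t$, the flags of scale $r$ are updated as follows.

1. Each *sponsor* of a flag that has moved a total distance of at least $r$ since becoming its sponsor is dismissed. A flag that has now lost at least half of its sponsors *dies* and dismisses the rest.
2. If no live flag is within distance $25r$ of $t$, and at least $M_r$ reference servers are within $12r$ of $t$, a flag is created at $t$. Exactly $M_r$ of these servers become its sponsors.

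If a live flag of scale $r$ is now within $25r$ of $t$, then $t$ is *$r$-dense* and *selects* the oldest such flag. Otherwise, $t$ is *$r$-sparse*, and fewer than $M_r$ reference servers are within $12r$ of $t$.

Sponsors are within $13r$ of their flag. Since $12+13=25$, no server sponsors two flags of the same scale at once.

More than $M_r/2$ servers sponsor a flag throughout its life. Among these, the $JR+1$ that serve the fewest requests during its life form its *reserve*. They are *on duty* while the flag is live. A link $(s,t)$ is *interrupted* if its server is on duty, for some flag, at some time in $[s,t]$.

**Lemma 4.** There are at most $6n/R^4$ flags of each scale. Summed over all flags, the size of the reserve and the number of requests it serves on duty are both $O(n/R)$. There are $O(n/R)$ interrupted links.

*Proof.* The sponsors of a dead flag of scale $r$ moved at least $rM_r/2=R^4/2$ while sponsoring it. Hence at most $4n/R^4$ flags of scale $r$ die. At most $2k/M_r\le2n/R^4$ are live at the end. The reserves therefore have total size at most $J(JR+1)\cdot6n/R^4=O(n/R)$.

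A reserve serves at most a fraction $2(JR+1)/M_r\le4r/R^2$ of the requests served by the sponsors of its flag. Summing over the flags and scales gives at most $8n/R$ requests.

Finally, if $(s,t)$ is interrupted, then either $s$ is served on duty, or a period of duty of its server begins in $(s,t]$. ∎

### 3.2 Classes

Next, we group requests in random balls, using large balls where the reference servers are sparse. Let $\lambda=5\ln R$.

For each scale $r$ separately, we maintain a set of *centers*, each of which is *fresh* or *stale*. Every request is initially *uncleared*. At time $t$, after all flags have been updated:

1. If at least $R^4$ uncleared earlier requests lie within $2r$ of $t$, all of these are cleared.
2. If requests were just cleared, or if $r\ge64$ and a flag of scale $r/32$ was created at $t$, all centers within $3r$ of $t$ become stale. We call this a *wipe*.
3. If $t$ is $r$-sparse, all stale centers within $2r$ of $t$ are deleted, and $t$ becomes a fresh center. Its radius is $\min\{r,Y\}$, where $Y$ is an independent exponential random variable with mean $r/\lambda$.

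The centers and their states do not depend on the radii. A center *covers* the points within its radius. The *owner* of $t$ at scale $r$ is the oldest center covering $t$ after these steps, if there is one.

**Definition 4.** The *level* of $t$ is the largest scale $r$ at which $t$ has a fresh owner $x$, and its *class* is $(r,x)$. If there is no such scale, $t$ has level $1$ and forms a class by itself.

**Lemma 5.**

(a) A class contains at most $R^4$ requests.

(b) At any time, at most $R^4$ centers of scale $r$ lie within distance $r$ of any given point.

(c) Let $r^*(t)$ be the largest scale at which $t$ is sparse, or $1$ if there is none. The level of $t$ is between $r^*(t)$ and $32r^*(t)$. In particular, a request of level $r<R$ is $2r$-dense.

*Proof.* While a center $x$ is fresh, no request $s\ge x$ within distance $r$ of $x$ has been cleared, since clearing $s$ would make $x$ stale.

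(a) Let $t\ne x$ be the last request of the class $(r,x)$. Since $x$ is still fresh, nothing was cleared at time $t$. The other members of the class are uncleared and within $2r$ of $t$, so there are fewer than $R^4$ of them.

(b) Let $t$ be the newest of these centers, and suppose there are others. They are within $2r$ of $t$ and survived Step 3, so they were fresh at time $t$. Thus they were uncleared, and nothing was cleared at time $t$. Hence there are fewer than $R^4$ of them.

(c) An $r$-sparse request covers itself and deletes all stale centers that could cover it. This gives the lower bound.

For the upper bound, suppose that $t$ has class $(r,x)$ with $r\ge64$, and that $t$ is $(r/32)$-dense. Then a live flag $g$ of scale $r/32$ is within $2r$ of $x$. If $g$ was created after $x$, its wipe made $x$ stale. Otherwise, $g$ was live at time $x$, with more than $16M_r$ sponsors within $3r$ of $x$, so $x$ was not $r$-sparse. Both cases are impossible, so $r^*(t)\ge r/32$. ∎

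Consider a link $(s,t)$ and the centers of scale $r$ present at the end of step $s$. The link is *separated at scale $r$* if some of them covers $s$ or $t$, and the oldest such center covers only one of the two.

**Lemma 6.** A link $(s,t)$ is separated at scale $r$ with probability at most $\lambda d(s,t)/r+2/R$.

*Proof.* Consider a center at distances $a\le a'$ from the two points, with $a\le r$. It covers at least one of them with probability $\Pr[Y\ge a]$. It covers exactly one with probability at most
$$\Pr[a\le Y<a']+\Pr[Y\ge r]\le\frac{\lambda d(s,t)}{r}\Pr[Y\ge a]+R^{-5}.$$
Multiply by the probability that no older center covers either point, and sum over the centers. The first terms sum to at most $\lambda d(s,t)/r$. By Lemma 5(b), there are at most $2R^4$ second terms. ∎

A link is *intact* if it is not interrupted and its ends have the same class. A *run* is a maximal sequence of one or more requests joined by intact links.

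**Lemma 7.** The expected sum of the levels of all runs is $O(n\log R)$.

*Proof.* Order the runs of each reference server by time. Call a run a *peak* if neither neighbor has a higher level. From any other run, a peak is reached by stepping in one direction through strictly increasing levels. Since levels are powers of two, the sum over all runs is at most three times the sum over the peaks.

Peaks of level $1$ contribute at most $n$. First and last runs contribute at most $2kR\le2n$. Any other peak has a class $(r,x)$, an *entry link* $(s,t)$ ending at its first request, and an *exit link* $(s',t')$ starting at its last request. We first deal with three kinds of peaks.

- Peaks whose entry or exit link is interrupted contribute $O(n)$, by Lemma 4.
- Peaks with $d(s,t)>r$ contribute at most $2n$.
- Suppose the entry or exit link is separated at scale $r$. By Lemma 5(c), $r$ is one of at most 12 scales that depend on this link but not on the radii. By Lemma 6, such peaks contribute $O(\lambda n)$ in expectation.

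Call the remaining peaks *special*.

*Claim:* For a special peak, $x$ becomes stale in a wipe at a time in $(s',t']$. Moreover, there is an $r$-sparse request $u\in(s,t]$ within $3r$ of $t$.

We first show that the claim implies the lemma. Fix a wipe of scale $r$ at time $e$, and consider the special peaks whose center becomes stale in this wipe. Their exit links satisfy $s'<e\le t'$, so they belong to distinct reference servers. For each of them, all its requests and the point $s$ are within $5r$ of $e$, and its request $u$ is within $7r$ of $e$.

Let $u^*$ be the latest of these requests $u$. For each of the peaks, $s<u^*<e\le t'$. At time $u^*$, its server is therefore at $s$ or at a request of the peak, and hence within $12r$ of $u^*$. Since $u^*$ is $r$-sparse, there are fewer than $M_r$ such peaks. They contribute at most $rM_r=R^4$.

At each scale, at most $n/R^4$ wipes are caused by clearing, and at most $6n/R^4$ by flags. Special peaks thus contribute at most $7Jn$.

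*Proof of claim:* The exit link is not separated and $x$ owns $s'$. Hence $x$ covers $t'$, and no older center present at time $s'$ does. If $x$ were still fresh at time $t'$, then $t'$ would have level at least $r$. As the run is a peak, $t'$ would have class $(r,x)$, and the exit link would be intact. This proves the first statement.

Similarly, $x$ does not own $s$, since otherwise the entry link would be intact. If $x$ was created after $s$, take $u=x$. Otherwise, since the entry link is not separated, $s$ has an owner that is older than $x$ and covers $t$. This center does not own $t$, so it was deleted by an $r$-sparse request $u\in(s,t]$ within $2r$ of it. ∎

### 3.3 Cells

Each class of level $R$ is a *cell*, and its center is the *hub* of the cell.

The other classes are merged into larger cells. Each such cell belongs to a flag, whose location is its hub. The cell is *open* until it has adopted $R^4$ classes or its flag has died, and it is *retired* after that. At time $t$, after the class of $t$ has been determined:

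1. Each retired cell with fewer than $R^2$ pending links is *closed*. A link $(s,t')$ is *pending* for a cell if it is intact, $s$ is in the cell, and $s<t\le t'$.
2. Suppose that $t$ has level $r<R$. If its class has been adopted by a cell that is not closed, $t$ joins that cell. Otherwise, let $g$ be the flag of scale $2r$ selected by $t$. If $g$ has no open cell, one is created. The open cell of $g$ adopts the class, and $t$ joins it.

A cell has at most $R^8$ requests. They all have the same level $r$ and lie within $52r$ of the hub.

A *visit* is a maximal part of a run lying in one cell. Its *span* is the time interval from its first to its last request, with one exception. If the run continues in another cell, because the first cell was closed, the span extends to the last request of the first cell.

The spans of one reference server are disjoint. A span containing more than one time is covered by intact links, so its server is never on duty during it. Define
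$$\Lambda=n+\sum_{\text{visits}}\text{level of the visit}.$$

**Lemma 8.** There are $O(Jn/R^4)$ cells of level less than $R$, and $\mathbb E[\Lambda]=O(n\log R)$.

*Proof.* Such a cell either adopts $R^4$ classes, at distinct requests, or is the last cell of its flag. The first statement now follows from Lemma 4. Closing a cell splits fewer than $R^2$ runs, so closing adds $O(Jn/R)=O(n)$ to the sum in Lemma 7. ∎

### 3.4 Capacities

The *slots* of a cell are its requests and the gaps between consecutive ones. The *load*, $\ell$, of a slot is the number of visits to the cell whose spans contain it. Between adjacent slots, the load changes by at most one. It rises only on entering a request slot and falls only on leaving one.

In a cell of level less than $R$, the slots up to and including the last request received while open are *early*. The others are *late*. Every late slot has load at least $R^2$, because the cell was retired but not closed when it received the corresponding request.

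We give each slot an integer *capacity*, $\kappa$, which will be the number of servers held by the cell. At level $R$, let $\kappa=\ell$. At lower levels, we require
$$\kappa\in[\ell,\ell+R]\ \text{ in early slots},\qquad\kappa\in[\ell-R,\ell]\ \text{ in late slots}.$$
The capacity is set to the midpoint of this interval in the first early slot, in the first late slot, and whenever its previous value lies outside the interval. Otherwise, it is unchanged. Before the first slot and after the last, it is $0$. In all cases,
$$(1-1/R)\,\ell\le\kappa\le2R^8. \tag{2}$$
In particular, $\kappa\ge1$ in request slots.

The capacity rises only just before a request of the cell and falls only just after one. We regard a rise as a demand at the hub, and a fall as a supply at the hub. Together with a unit supply at each starting point, this gives a transportation input.

**Lemma 9.** This input has $O(\Lambda/R)$ events, total demand $O(n)$, and a plan of cost $O(\Lambda)$.

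*Proof.* Consider a cell with $v$ visits. At level $R$, it has at most $2v$ events and total demand at most $v$, and there are at most $\Lambda/R$ visits of this level.

At a lower level, the load changes at most $2v$ times. After the capacity is set to the midpoint, at least $R/2$ changes are needed before it leaves its interval. The cell therefore has $O(1+v/R)$ events, and each demand has size $O(R)$. The first two statements follow from Lemma 8 and $k\le n/R$.

To construct the plan, cut each reference server into $J$ *pieces*, one for each scale. The pieces move only as required by the following rules.

- During the span of a visit, all pieces of its server stand at the hub and are *assigned* to the cell.
- While a server is on duty for a flag of scale $r$, its piece for scale $r$ stands at the flag. During the early slots of a cell of that flag, the piece is assigned to that cell.

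The rules conflict only in a step where a server on duty serves the request. For that step, the first rule takes precedence. This removes at most one of the $JR+1$ reserve pieces of any flag.

The early periods of the cells of a flag are disjoint and lie within its life. Thus, every cell always has at least $J\kappa$ assigned pieces. Here, pieces needed for a request slot are assigned before its demand event, and pieces no longer needed are withdrawn after its supply event.

When a piece goes to a hub for a visit of level $r$, the hub is within $52r$ of its reference server. When it goes to a flag, the flag is within $13R$ of its reference server. By Lemma 4, there are $O(n/R)$ trips of the latter kind. By the triangle inequality, the pieces move a total distance of $O(J\Lambda)$.

Now multiply all event sizes by $J$. At any time, each of the $Jk$ units is either available or held at the hub of a cell. We keep the units paired with the pieces, such that units held by a cell are paired with pieces assigned to it. Let $\Phi$ be the sum of the distances within pairs. Initially, $\Phi=0$.

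- A demand takes available units whose partners are assigned to the cell. There are enough of them, and $\Phi$ decreases by the cost paid.
- A supply makes some units held by the cell available, leaving $\Phi$ unchanged.
- Suppose a piece paired with a held unit is about to be withdrawn. Some other piece assigned to the cell is then paired with an available unit. Exchange their partners. Both pieces are at the hub, so $\Phi$ is unchanged.

Only the movement of pieces increases $\Phi$, so the total cost is $O(J\Lambda)$. Dividing by $J$ gives a fractional plan of cost $O(\Lambda)$. Since the transportation polytope is integral, there is an integral plan that costs no more. ∎

## 4 The Upper Bound

In this section, $\rho$ denotes $\rho(2R^8,208R)$.

### 4.1 Serving a Cell

**Lemma 10.** Consider a cell of level $r$ with $q$ requests and $v$ visits, and let $L$ be the total length of the links inside its visits. There is a randomized online algorithm that is given only the hub, the requests and the capacity changes, and that serves the cell at expected cost $O(\rho(L+rv+q))$. It holds exactly $\kappa$ servers in each slot, receiving and returning servers at the hub.

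*Proof.* Let $K=2R^8$, and let $h$ be the hub. Introduce parking points $z_1,\ldots,z_K$, at distance $1$ from each other and at distance $d(h,t)+1$ from each request $t$. All distances are at most $104R$.

We simulate the algorithm of Lemma 2, with $K$ servers starting at the parking points. For a slot of capacity $\kappa$, we request the set $\{z_1,\ldots,z_{K-\kappa}\}$, together with $t$ if the slot is a request $t$. After the last slot, we request all parking points.

Map the parking points to $h$, which increases no distance. The real servers occupy the simulated configuration with $K-\kappa$ copies of $h$ removed. When the capacity changes from $\kappa$ to $\kappa'$, both simulated configurations contain $K-\max\{\kappa,\kappa'\}$ copies of $h$. By the triangle inequality, some minimum-cost matching between the configurations fixes these copies. The real servers can therefore follow at no greater cost, with the arriving or departing servers at the hub.

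It remains to bound the offline cost of the set requests. We choose a collection of visits such that each slot lies in at most $\kappa$ of their spans. By (2), choosing each visit to the extent $1-1/R$ is a feasible fractional solution. Spans are intervals of slots, so the constraint matrix is totally unimodular. Hence there is an integral choice that contains all but at most $q/R$ of the requests.

For each chosen visit, the last parked server leaves at the start of the span and follows the visit. At the end of the span, it returns to the first vacant parking point. This keeps $z_1,\ldots,z_{K-\kappa}$ occupied and costs $L+O(rv)$ in total. Since $\kappa\ge1$ in request slots, each remaining request can be served by a round trip of cost $O(r)$. These trips cost $O(rq/R)=O(q)$. ∎

### 4.2 Normalized Inputs

**Lemma 11.** There is a deterministic algorithm that serves every normalized input at cost $O(\rho\,n\log R)$ and reads $O(n(\log R)^2/R+\log n)$ bits of advice.

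*Proof.* We first allow random bits, which the oracle also sees. The oracle writes a list of marks, indicating:

- the creation of each flag, and the last request that selects it;
- the last request of each cell;
- each capacity change and its size.

By Lemmas 4 and 9, there are $O(\Lambda/R)$ marks. Their times are encoded by successive differences, and their other data take $O(\log R)$ bits each. By Remark 1, the list takes $O(\Lambda(\log R)/R)$ bits.

The algorithm remembers each flag from its creation until its last selection. All remembered flags are live, and they include any flag selected by the current request. The algorithm can therefore determine, at each scale, whether the request is dense and which flag it selects. It then computes the centers, owners and classes itself.

It also remembers the classes adopted by each cell, until the last request of that cell. If the current request belongs to a remembered class, that cell is not closed and receives the request. Otherwise, for a request of level less than $R$, the class must be adopted. The selected flag is live, so its latest cell, if any, is open exactly when it has adopted fewer than $R^4$ classes. Thus, the algorithm determines the cell of every request.

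Servers are moved between cells using Lemma 3. By Lemma 9, this costs $O(\Lambda)$ and takes $O(\Lambda(\log R)/R)$ further bits. Each cell is served using Lemma 10, with independent randomness. Conditioned on the radii, the total expected cost is $O(\rho\Lambda)$.

By Lemma 8 and Markov's inequality, with probability at least $1/2$ the cost is $O(\rho\,n\log R)$ and the advice has length $O(n(\log R)^2/R)$. Call such an outcome of the random choices *good*.

There are $2^{O(n^2\log n)}$ normalized inputs. By a union bound, some fixed list of $O(n^2\log n)$ outcomes contains a good outcome for each input. The oracle writes its index using $O(\log n)$ bits. ∎

### 4.3 Arbitrary Inputs

**Theorem 1.** Let $R\ge64$ be a power of two, and let $\rho=\rho(2R^8,208R)$. For every $k$ and every metric space, there is a strictly $O(\rho\log R)$-competitive algorithm with advice complexity
$$O\left(\frac{(\log R)^2}{R}\,n+\log n+(kR+\rho\log R)\log(2k)\right).$$

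*Proof.* Denote the metric by $\delta$. The oracle first writes $n$. Let $C$ be a sufficiently large absolute constant. If $n<kR+C\rho\log R$, the oracle spells out an optimal solution using $n\lceil\log k\rceil$ bits. The case $\mathrm{OPT}=0$ is signalled by one bit and is trivial. Assume that neither case applies.

Let $t_0$ be the first time at which two known points, either starting points or requests, have a distance in $[\mathrm{OPT}/n,\mathrm{OPT}]$. Such a time exists, since the longest move of a lazy optimal solution has a length in this range.

Each request before $t_0$ is within $\mathrm{OPT}$ of a starting point. By the choice of $t_0$, it is then within $\mathrm{OPT}/n$ of that point. The algorithm serves it by a round trip from the nearest starting point. These trips cost at most $2\,\mathrm{OPT}$ in total.

Using $O(\log n)$ bits, the oracle specifies $t_0$, the two points, and a power of two by which to divide their distance to obtain a number
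$$\mu\in[\mathrm{OPT}/n,\;2\,\mathrm{OPT}/n].$$
From time $t_0$, the algorithm regards the starting points and the remaining requests as distinct points, with distances
$$d(x,y)=\min\{n^2,\lfloor\delta(x,y)/\mu\rfloor+1\}\qquad(x\ne y).$$
This is a metric. Omitting requests does not increase the optimal cost, so there is a solution of cost at most $\mathrm{OPT}/\mu+n\le2n$ with respect to $d$. The input is thus normalized.

By Lemma 11, the algorithm pays $O(\rho\,n\log R)$ with respect to $d$. By the choice of $C$, this is less than $n^2$, so no move has length $n^2$. Every move therefore satisfies $\delta\le\mu d$, and the true cost is $O(\rho\log R)\cdot\mathrm{OPT}$. ∎

**Theorem 2.** For every $0<\beta\le1/2$, every $k$ and every metric space, there is a strictly $O(\log^3(1/\beta))$-competitive algorithm reading at most $\beta n+O(\beta^{-2}k\log(2k))$ bits of advice.

*Proof.* Apply Theorem 1 with $R=\Theta(\beta^{-2})$, large enough that the first term is at most $\beta n/2$. The term $O(\log n)$ is at most $\beta n/2+O(\log(1/\beta))$. By Theorem A, we can take $\rho=O(\log^2R)$. ∎

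## 5 The Lower Bound

To apply Theorem B, we convert an algorithm with advice into a randomized algorithm. The main step is to bound the length of the input in terms of the optimal cost.

**Theorem 3.** For every sufficiently small $\beta>0$, there are a $k\le\beta^{-1/5}$ and a metric space on $k+1$ points in which every algorithm of rate $\beta$ has competitive ratio $\Omega(\log^2(1/\beta))$.

*Proof.* Take the metric of Theorem B with $N_0=\lfloor\beta^{-1/5}\rfloor$, and let $k=N-1$. Its distances are integers less than $N$. A configuration of distinct servers is described by its *hole*, the unoccupied point. The problem is thus a metrical task system of diameter less than $N$.

Let $\mathrm{ALG}$ be $c$-competitive, with additive constant $\alpha$ and rate $\beta$. We construct an $O(c)$-competitive randomized algorithm without advice. The theorem then follows from Theorem B.

The new algorithm works in phases and starts each phase in the initial configuration. Let $w(x)$ be the least cost of serving the requests of the current phase from that configuration, ending with the hole at $x$. Fix a large integer $P$. A phase ends as soon as $\min_xw(x)\ge P$. Throughout a phase, $\min_xw(x)\le P+N$ and $\max_xw(x)\le P+2N$.

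A request at $x$ replaces $w(x)$ by $\min_{y\ne x}(w(y)+d(x,y))$ and changes no other value. Call $x$ *dominated* if $w(x)$ already equals this minimum. A request at an undominated point increases $\sum_xw(x)$ by at least one and makes the point dominated. Hence a phase has at most $N(P+2N)$ such requests.

After each of them, we issue the set of all dominated points as a set request, listing the point just requested first. The set omits the minimizers of $w$, so it has at most $k$ elements. An algorithm for these set requests also serves the original phase, since dominated points are always occupied.

The expansion of the set requests has length at most $n_P=N^4(P+2N)$. In each block, only the first request changes $w$, so the expansion has optimal cost at most $P+N$.

Fixing the advice of $\mathrm{ALG}$ in all possible ways gives $2^{b(n_P)}$ deterministic algorithms, which we may take to be lazy and always feasible. One of them pays at most $c(P+N)+\alpha$ on the expansion. Combine them using Theorem C, apply Lemma 1, and return to the initial configuration at the end of the phase. The expected cost of a phase is
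$$O\big(c(P+N)+\alpha+N\,b(n_P)+N^2\big).$$
Since $b(n)\le\beta n+o(n)$ and $\beta N^5\le1$, this is $O(cP)$ for sufficiently large $P$.

Every completed phase costs an offline algorithm at least $P-N$. The last phase contributes only an additive constant. The new algorithm is therefore $O(c)$-competitive. ∎

## 6 Conclusion and Open Problems

Theorems 2 and 3 can be restated as follows.

**Theorem 4.** Let $\beta^*(c)$ be the infimum of the rates at which a $c$-competitive $k$-server algorithm exists for every $k$ and every metric space. For all sufficiently large $c$,
$$2^{-O(c^{1/2})}\le\beta^*(c)\le2^{-\Omega(c^{1/3})}.$$

The main open problem is the correct exponent. The extra logarithm in Theorem 2 arises because the level of every visit is multiplied by $\rho$ in Lemma 10. An algorithm for a single cell with cost $O(\log^2R)(L+q)+O(\log R)\,rv$ would give the tight ratio $\Theta(\log^2(1/\beta))$.

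Boyar et al. [6] suggested looking for further classes of online problems, defined by their advice complexity. The problems with $\beta^*(c)=2^{-c^{\Omega(1)}}$ are a natural candidate. It would be interesting to identify a guessing problem that is complete for them.

## Appendix A: Proof of Lemma 2

We first embed all inputs in one finite space, a finite analog of the Urysohn space. We then remove the additive constant by repetition, a device also used in [21].

### A.1 A Universal Space

Let $U$ consist of all metrics on $\{1,\ldots,j\}$, for $1\le j\le T$, whose nonzero distances are integers at most $\Delta$. The *ancestors* of such a metric $u$ are its restrictions to $\{1,\ldots,i\}$ for $i<j$. Join $u$ to the $i$th of these by an edge of length $u(i,j)$, and give $U$ the shortest-path metric. Its distances are integers at most $2\Delta$.

Each edge is a shortest path. To see this, take a shortest path from $u$ to an ancestor, using as few edges as possible. If both neighbors of an interior node were its ancestors, the triangle inequality in that node would give a shortcut. Hence the path first moves to ancestors and then to descendants. All its nodes other than $u$ are then ancestors of $u$, and the triangle inequality in $u$ applies.

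Mapping the $j$th revealed point to the metric on the first $j$ points is therefore an online isometric embedding into $U$.

### A.2 Removing the Additive Constant

Write $\rho=\rho(K,2\Delta)$, and fix the starting points in $U$. By Lemma 1, there is a randomized algorithm $A$ for set requests in $U$ with expected cost at most $3\rho\cdot\mathrm{OPT}+\alpha$, for some $\alpha$.

There are finitely many sequences of at most $T$ set requests, and finitely many deterministic algorithms for them. Suppose that no randomized algorithm is strictly $6\rho$-competitive on these sequences. By the minimax theorem, there are a distribution on them and an $\eta>0$ such that every deterministic algorithm has expected cost at least $6\rho\,\mathbb E[\mathrm{OPT}]+\eta$.

Give $A$ a sequence of $m$ independent samples, each followed by a request for the set of starting points. Then $A$ begins every sample in the initial configuration, so its expected cost is at least $m(6\rho\,\mathbb E[\mathrm{OPT}]+\eta)$. An offline algorithm can retrace its moves after each sample, so the expected optimal cost is at most $2m\,\mathbb E[\mathrm{OPT}]$. For $m>\alpha/\eta$, this contradicts the guarantee of $A$.

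Finally, we keep the servers on revealed points. Give each simulated server a real counterpart. For each point of a requested set, choose a simulated server there and move its counterpart to that point. No other real server moves. By the triangle inequality, this does not increase the cost. ∎
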